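\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}

\begin{document}
\title[Pathwise uniqueness for Brownian motion with local time drift]
{Pathwise uniqueness for Brownian motion with\\ Lipschitz Carath\'eodory local time drift,\\ with applications to continuous dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

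\begin{abstract}
We prove pathwise uniqueness and strong existence for the Brownian motion with local time drift of Norris, Rogers and Williams, also known as excited Brownian motion. The drift function is only required to be locally bounded, measurable in the position and locally Lipschitz in the local time. The known constructions of this process give uniqueness in law. Our proof compares two solutions through a weak seminorm of integral type in which space plays the role of time, and combines It\^o calculus in the time variable with Ray's theorem in the space variable. As a consequence, solutions driven by the same Brownian motion depend continuously on the drift function with respect to a weak topology.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\noindent This paper is concerned with the self-interacting diffusion
\begin{equation}\label{eq:main}
X_t=B_t+\int_0^t\varphi\big(X_s,L^X_s(X_s)\big)\,ds,
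\end{equation}
where $B$ is a real Brownian motion and $L^X_t(a)$ is the density at $a$ of the time spent by $X$ up to time $t$. The drift at a point thus depends on how much that point has been visited. Norris, Rogers and Williams~\cite{NRW} introduced \eqref{eq:main} in 1987 as a one-dimensional model of self-avoiding motion. Raimond and Schapira~\cite{RS1,RS2} studied it under the name of excited Brownian motion and obtained it as a scaling limit of excited random walks. The process is constructed by a change of measure. This gives existence and uniqueness in law, but leaves open whether the solution is strong, that is, whether $X$ is determined by $B$. For a bounded drift which depends on the past the answer can be negative, as Tsirelson's example~\cite{Ts} shows.

We prove that the solution of \eqref{eq:main} is strong and pathwise unique whenever $\varphi(a,l)$ is a Lipschitz Carath\'eodory function, meaning that it is locally bounded, measurable in $a$ and locally Lipschitz in $l$. Examples are the linear drift $\varphi(a,l)=-l$ and the excitations $\varphi(a,l)=c(a)(1-l)^+$ with $c$ bounded and measurable. We are not aware of an earlier pathwise uniqueness theorem for \eqref{eq:main} in which $\varphi$ depends on $l$.
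\par\smallskip
When $\varphi$ does not depend on $l$, the result is due to Zvonkin~\cite{Zv}. His theorem has been extended in many directions by Veretennikov~\cite{Ve}, Davie~\cite{Da} and Catellier and Gubinelli~\cite{CG}, and recently by Butkovsky et al.~\cite{BLM} and Hao and L\^e~\cite{HL}. Drifts produced by the solution itself were among the motivations of~\cite{CG}. There are also versions with memory, such as that of Bachmann~\cite{Ba}, in which the past enters through a functional that is Lipschitz in the uniform norm. None of these results applies to \eqref{eq:main}. The local time is not a continuous functional of the path, and even a translation of the path by $\delta$ changes it by an amount of order $\delta^{1/2}$. This is too large for the lemmas of Gronwall and Osgood.
\par\smallskip
Our method has a parallel in an idea used by Longo, Novo and Obaya~\cite{LNO} for deterministic delay equations. They measure a Carath\'eodory function only by its integrals, with the absolute value outside, along curves whose modulus of continuity is known in advance. A Lipschitz bound in the history variable then allows them to pass from frozen values of that variable to the curves. The same structure is present in \eqref{eq:main} once space is regarded as time. Indeed, the drift term equals $\int\Phi(a,L^X_t(a))\,da$, where $\Phi$ is a primitive of $\varphi$ in $l$. This is the integral of a Carath\'eodory function along the H\"older curve $a\mapsto L^X_t(a)$, which records the history. We compare two solutions by means of such integrals, and we freeze the history variable at all dyadic scales, in the manner of Young~\cite{Yo}.

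The regularity of Brownian local time is critical for Young's argument: the scales all contribute terms of essentially the same size, and their sum diverges. The new step is to find a cancellation at each scale. We replace the difference of the two solutions by a step function of time. The error is controlled by It\^o calculus in the time variable, and what is left is a stochastic integral in the space variable. The spatial calculus we use comes from the work of Ray~\cite{Ray}, Perkins~\cite{Pe}, Jeulin~\cite{Je} and Rogers and Walsh~\cite{RW}.
\par\smallskip
The paper is organized as follows. Section~\ref{sec:spaces} contains the notation, the spaces of drift functions, the notion of solution and a consequence of Ray's theorem.
\par\smallskip
In Section~\ref{sec:estimates} we estimate the difference of two solutions. Subsection~\ref{subsec:frozen} treats frozen values of the local time. Subsection~\ref{subsec:curves} contains the main estimate, which says that a weak seminorm of the difference controls, linearly, a strictly stronger one.
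\par\smallskip
Section~\ref{sec:unique} contains the main results. Pathwise uniqueness and strong existence are Theorems~\ref{thm:unique} and~\ref{thm:strong}. Continuous dependence on $\varphi$ in a weak topology is Theorem~\ref{thm:cont}. Drift functions which are discontinuous in $l$ are not covered; see Remark~\ref{rmk:open}.

\section{Spaces and solutions}\label{sec:spaces}
\noindent We work on a filtered probability space $(\Omega,\F,(\F_t),\Prob)$ satisfying the usual conditions, on which $B$ is an $(\F_t)$-Brownian motion with $B_0=0$. We use the following notation.
\begin{itemize}[leftmargin=25pt]
\item[] $|I|$: the length of an interval $I$.
\item[] $\|\cdot\|_q$: the norm of $L^q(\Omega)$.
\item[] $\|p\|_{\BV}$: the sum of $\sup|p|$ and the total variation of a left-continuous function $p\colon\R\to\R$.
\item[] $\lfloor a\rfloor_h$: the largest point of $h\Z$ which does not exceed $a$.
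\end{itemize}
A \emph{dyadic number} is one of the form $h=2^{-j}$ with $j\ge0$ an integer, and a \emph{dyadic interval} is one of the form $[ih,(i+1)h]$ with $i\in\Z$.

\begin{defn}\label{def:LC}
For $M>0$, let $\LC_M$ be the set of Borel functions $\varphi\colon\R\times[0,\infty)\to\R$ such that
\[
|\varphi(a,l)|\le M\quad\text{and}\quad|\varphi(a,l)-\varphi(a,l')|\le M|l-l'|
\]
for all $a,l,l'$. We call $\varphi$ \emph{Lipschitz Carath\'eodory}, and write $\varphi\in\LC_{loc}$, if for every $R\in\N$ the function $\varphi_R(a,l)=\one_{\{|a|\le R\}}\varphi(a,l\wedge R)$ belongs to $\LC_M$ for some $M$. We put $\Phi(a,l)=\int_0^l\varphi(a,y)\,dy$.
\end{defn}

\begin{defn}[Topology $\sigma_D$]
A sequence $(\varphi_n)$ in $\LC_M$ converges to $\varphi\in\LC_M$ in $\sigma_D$ if $\int_I\varphi_n(a,l)\,da\to\int_I\varphi(a,l)\,da$ for every rational $l\ge0$ and every bounded interval $I$ with rational endpoints.
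\end{defn}

These are the Carath\'eodory functions and the weak topology considered in~\cite{LNO}, with locally constant bounds and with $a$ in the role of time.

By a \emph{drifted Brownian motion} we mean a process $W_t=B_t+\int_0^t\beta_s\,ds$ with $\beta$ bounded and progressively measurable. The following facts come from Girsanov's theorem and \cite[Chapter VI]{RY}. The process $W$ has a jointly continuous occupation density $L^W_t(a)$. It is H\"older continuous in $a$ of every order less than $1/2$, locally uniformly in $t$. For every bounded Borel function $g$,
\begin{equation}\label{eq:occ}
\int_0^tg\big(W_s,L^W_s(W_s)\big)\,ds=\int_\R\int_0^{L^W_t(a)}g(a,l)\,dl\,da,
\end{equation}
and Tanaka's formula reads
\begin{equation}\label{eq:tanaka}
L^W_t(a)=2(W_t-a)^+-2(-a)^+-2\int_0^t\one_{\{W_s>a\}}\,dW_s.
\end{equation}
Moreover, It\^o's formula holds for $C^1$ functions with Lipschitz derivative. For $R\in\N$ we put
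\[
\tau_R(W)=\inf\big\{t\ge0\mid |W_t|\ge R\ \text{ or }\ \max_aL^W_t(a)\ge R\big\}.
\]
Since $\int L^W_t(a)\,da=t$, one has $\tau_R(W)\le2R^2$.

\begin{defn}
Let $\rho$ be a stopping time. A drifted Brownian motion $W$ \emph{solves \eqref{eq:main} up to $\rho$} if, almost surely, $\beta_s=\varphi(W_s,L^W_s(W_s))$ for almost every $s<\rho$. It is a \emph{global solution} if $\rho=\infty$.

A process $X$ on a random interval $[0,\zeta)$ is a \emph{maximal solution} if there are drifted Brownian motions $W^R$, $R\in\N$, such that $W^R$ solves \eqref{eq:main} up to $\tau_R(W^R)$, agrees with $X$ up to that time, and $\tau_R(W^R)\uparrow\zeta$. A solution is \emph{strong} if it is adapted to the augmented filtration of $B$.
\end{defn}

Apart from standard stochastic calculus, we need one classical theorem. It is due to Ray~\cite{Ray}; see also \cite{Pe,Je}.

\begin{thm}[Ray]\label{thm:ray}
Let $W$ be a Brownian motion started at $0$, and let $\mathbf e$ be an independent exponential variable with mean one. Put $\Lambda=L^W_{\mathbf e}$, $b=W_{\mathbf e}$ and $b_*=\min_{[0,\mathbf e]}W$. Conditionally on $(b,b_*)$, the process $\Lambda$ vanishes on $(-\infty,b_*]$, and on $[b_*,\infty)$ it is a diffusion which solves
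\[
d\Lambda(x)=2\sqrt{\Lambda(x)}\,dw(x)+\big(2\cdot\one_{\{x<0\}}+2\cdot\one_{\{x<b\}}-2\sqrt2\,\Lambda(x)\big)\,dx
\]
for some Brownian motion $w$.
\end{thm}

In terms of the Ray--Knight theorems, the two parts of the path separated by the minimum contribute squared Bessel processes of dimension two, up to the levels $0$ and $b$ respectively. The exponential killing produces the linear term. We only use that $\Lambda$ is a continuous semimartingale with quadratic variation $4\Lambda\,dx$ and drift bounded by $4+3\Lambda$.

\begin{lem}\label{lem:ray}
Let $R\ge1$, $\delta\in(0,1]$ and $\gamma>0$. Let $G\colon\R\times C(\R)\to[-\gamma,\gamma]$ be a Borel function which vanishes for $|a|>R$, and such that $G(a,\ell)$ depends on $\ell$ only through its restriction to $(-\infty,a-\delta]$. For a Brownian motion $W$ with local time $L$, and for $0\le r\le s\le t$, put
\[
H(r,s,t)=\sup_{|z|\le\delta}\left|\int_\R G(a,L_t)\big[(L_s-L_r)(a+z)-(L_s-L_r)(a)\big]\,da\right|.
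\]
There is a constant $C$, depending only on $R$, such that for all $r,u\ge0$
\[
\int_0^\infty e^{-v}\,\E\big[H(r,r+v,r+v+u)^2\big]\,dv\le C\gamma^2\delta^2.
\]
\end{lem}
\begin{proof}
Take $s=r+\mathbf e$ and $t=s+u$, with $\mathbf e$ as in Theorem~\ref{thm:ray}. The path on $[0,r]$, its increments on $[r,s]$ and its increments on $[s,t]$ are independent. We condition on the first and the third of these pieces, and on the final value and the minimum of the second. Then $L_t=\ell_0+\Lambda$, where $\ell_0$ is a known function and $\Lambda=L_s-L_r$ is a known translate of the diffusion in Theorem~\ref{thm:ray}. In particular, $G(a):=G(a,L_t)$ is determined by the restriction of $\Lambda$ to $(-\infty,a-\delta]$.

Put $H_z=\int G(a)[\Lambda(a+z)-\Lambda(a)]\,da$. For $-\delta\le z<z'\le\delta$, the stochastic Fubini theorem gives
\[
H_{z'}-H_z=\int_\R\left(\int_{x-z'}^{x-z}G(a)\,da\right)d\Lambda(x).
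\]
The integrand is predictable, because $a\le x-z$ implies $a-\delta\le x$. It is bounded by $\gamma|z'-z|$ and vanishes for $|x|>R+1$. Since $\int\Lambda\,dx=\mathbf e$, we obtain
\[
\|H_{z'}-H_z\|_2\le\gamma|z'-z|\Big(\|2\sqrt{\mathbf e}\,\|_2+\|8(R+1)+3\mathbf e\|_2\Big)\le C\gamma|z'-z|.
\]
The function $z\mapsto H_z$ is continuous and $H_0=0$. Therefore $\sup_{|z|\le\delta}|H_z|$ is at most the sum over $j\ge0$ of the largest of its $2^{j+1}$ increments along the grid of mesh $2^{-j}\delta$. The $L^2$ norm of this sum is at most $C\gamma\delta\sum_j2^{(j+1)/2}2^{-j}$.
\end{proof}

\section{Weak estimates for the difference of two solutions}\label{sec:estimates}
\noindent Throughout this section $M,R,K\in\N$ are fixed, $\varphi\in\LC_M$, and $X$, $Y$ solve \eqref{eq:main} up to a stopping time $\rho$. We put
\[
T=2R^2\qquad\text{and}\qquad\ep=10^{-4}.
\]
The letter $C$ denotes constants which depend only on $M$, $R$ and $K$.

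We replace $\rho$ by $\rho\wedge T$ and set both drifts equal to zero after $\rho$. By Girsanov's theorem there is an equivalent probability measure under which $X$ is an $(\F_t)$-Brownian motion. \emph{All expectations in this section refer to that measure.} We write
\[
Z=X-Y,\qquad L=L^X,\qquad D=L^X-L^Y.
\]
Let $\tau$ be the minimum of $\rho$, $\tau_R(X)$, $\tau_R(Y)$ and the infimum of the times $t$ at which one of the following conditions fails:
\begin{align}
|X_s-X_r|\vee|Y_s-Y_r|&\le K|s-r|^{1/3}&&\text{for all }r,s\le t,\label{eq:holdertime}\\
|L_t(a)-L_t(a')|&\le K|a-a'|^{1/2-\ep}&&\text{for all }a,a'\in\R.\label{eq:holderspace}
\end{align}
Then $\tau$ is a stopping time, and both conditions hold for $t\le\tau$. In this way the profiles $L_t$, $t\le\tau$, stay in a fixed compact set of curves.

\begin{defn}
For $t\le\tau$, let $\Theta_t$ be the signed measure on $[-R,R]$ with density $\Phi(a,L^X_t(a))-\Phi(a,L^Y_t(a))$. For $\alpha\in(0,1)$ we put
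\[
\|\Theta\|_{\alpha,t}=\sup_{s\le t}\ \sup_I\frac{|\Theta_s(I)|}{|I|^\alpha},
\]
where $I$ ranges over the nondegenerate subintervals of $[-R,R]$.
\end{defn}

The local times are jointly continuous, so $t\mapsto\|\Theta\|_{\alpha,t}$ is a continuous adapted process which starts at $0$. By \eqref{eq:occ},
\begin{equation}\label{eq:ZTheta}
Z_t=\Theta_t([-R,R])\qquad\text{for }t\le\tau.
\end{equation}
We will use repeatedly that $L^X$ and $L^Y$ do not change between two times $s<t$ outside the set
\[
U_{s,t}=X([s,t])\cup Y([s,t]).
\]
For $t\le\tau$, this set is a union of at most two disjoint intervals, with total length at most $2K|t-s|^{1/3}$.

Given a dyadic number $\delta$, we define
\begin{equation}\label{eq:sigma}
\sigma=\sigma_\delta=\tau\wedge\inf\big\{t\le\tau\mid\|\Theta\|_{1/4,t}\ge\delta/(2R)\big\}.
\end{equation}
Thus $|\Theta_t(I)|\le\delta$ for every interval $I\subset[-R,R]$ and every $t\le\sigma$. The constants below do not depend on $\delta$.

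\subsection{Estimates for frozen values of the local time}\label{subsec:frozen}
We begin with some bounds which hold for each path.

\begin{lem}\label{lem:path}
Let $s\le t\le\sigma$, and let $p$ be left-continuous and of bounded variation.
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] $|Z_t|\le\delta$ and $|Z_t-Z_s|\le C\delta|t-s|^{1/12}$.
\item[\rm(ii)] If $W\in\{X,Y\}$ and $V$ is a measurable function with $|V-W|\le\lambda$ on $[0,t]$, then $\int_0^t|p(V_r)-p(W_r)|\,dr\le2R\lambda\|p\|_{\BV}$.
\item[\rm(iii)] $\big|\int_0^tp(Y_r)\,dZ_r\big|\le C\delta\|p\|_{\BV}$.
\end{itemize}
\end{lem}
\begin{proof}
The first bound in (i) follows from \eqref{eq:ZTheta}. The second follows from the identity $Z_t-Z_s=\Theta_t(U_{s,t})-\Theta_s(U_{s,t})$ and from \eqref{eq:sigma}.

For (ii), the integral is at most $\int L^W_t(a)\,|dp|([a-\lambda,a+\lambda])\,da$, and $L^W_t\le R$.

For (iii), we apply \eqref{eq:occ} to $g(a,l)=p(a)\varphi(a,l)$ and obtain
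\[
\int_0^tp(Y_r)\,dZ_r=\int_{-R}^Rp\,d\Theta_t+\int_0^t\big(p(Y_r)-p(X_r)\big)\varphi\big(X_r,L_r(X_r)\big)\,dr.
\]
An integration by parts bounds the first term by $\delta\|p\|_{\BV}$. The second is bounded by means of (i) and (ii).
\end{proof}

\begin{lem}\label{lem:point}
If $|a-a'|\le2\delta$, then
\[
\Big\|\sup_{t\le\sigma}|D_t(a)|\Big\|_4+\Big\|\sup_{t\le\sigma}|L_t(a)-L_t(a')|\Big\|_4\le C\delta^{1/2}.
\]
\end{lem}
\begin{proof}
Let $p=\one_{(a,\infty)}$. By \eqref{eq:tanaka} and $dY=dX-dZ$,
\[
\tfrac12D_t(a)=(X_t-a)^+-(Y_t-a)^+-\int_0^t\big(p(X_r)-p(Y_r)\big)\,dX_r-\int_0^tp(Y_r)\,dZ_r.
\]
By Lemma~\ref{lem:path}, up to time $\sigma$ the martingale has quadratic variation at most $C\delta$, and the other terms are bounded by $C\delta$. The Burkholder--Davis--Gundy inequality gives the first estimate. The second follows from \eqref{eq:tanaka} in the same way.
\end{proof}

Next, we replace $Z$ by a step function. Let $\pi=\{0=r_0<r_1<\dots<r_k\}$ be a deterministic partition with $T\le r_k\le T+2$ and mesh $|\pi|$. For $s\le\sigma$ with $r_i\le s<r_{i+1}$, put $Y^\pi_s=X_s-Z_{r_i}$. The occupation density of $Y^\pi$ at a time $t\le\sigma$ is
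\[
L^\pi_t(a)=\sum_{i:\,r_i<t}\big(L_{r_{i+1}\wedge t}-L_{r_i}\big)(a+Z_{r_i}).
\]
We split $D$ as
\begin{equation}\label{eq:split}
D=D^\pi+E^\pi,\qquad D^\pi=L-L^\pi,\qquad E^\pi=L^\pi-L^Y.
\end{equation}
For the trivial partition $\{0,T\}$ one has $E^\pi=D$, because $Z_0=0$.

It is convenient to extend $\varphi$ by $\varphi(a,l)=(1+l)\varphi(a,0)$ for $l\in[-1,0]$. The Lipschitz constant is still $M$, and $\varphi(a,-1)=0$.

\begin{prop}\label{prop:frozen}
For each partition $\pi$ as above there is a random variable $\Gamma_\pi$, with $\E\Gamma_\pi\le C$, such that almost surely
\[
\left|\int_I\big(\varphi(a,l)-\varphi(a,l')\big)E^\pi_t(a)\,da\right|\le\Gamma_\pi\,\delta\Big(|\pi|^{1/12}|I|^{1/2-\ep}+k|I|^{1-\ep}\Big)|l-l'|^{1-\ep}
\]
for all $t\le\sigma$, all intervals $I\subset[-R,R]$ and all $l,l'\in[-1,R]$.
\end{prop}
\begin{proof}
Let $J\subset[-R,R]$ be an interval and let $m$ be a deterministic Borel function with $|m|\le\one_J$. Put $p(x)=2\int_{-\infty}^xm$ and $P(x)=\int_{-\infty}^xp$, so that $\|p\|_{\BV}\le4|J|$. We apply It\^o's formula to $P(Y^\pi)$ and to $P(Y)$ on each interval of the partition. For $t\le\sigma$ this gives
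\begin{align*}
\int mE^\pi_t\,da&=\int_0^t\big(m(Y^\pi_s)-m(Y_s)\big)\,ds\\
&=\mathcal B_t-\int_0^t\big(p(Y^\pi_s)-p(Y_s)\big)\,dX_s-\int_0^tp(Y_s)\,dZ_s,
\end{align*}
where $\mathcal B_t$ is the sum of at most $k$ boundary terms $P(Y^\pi_{s-})-P(Y_s)$.

By Lemma~\ref{lem:path}(i), $|Y^\pi-Y|\le\lambda:=C\delta|\pi|^{1/12}$ on $[0,\sigma]$. Hence $|\mathcal B_t|\le Ck\delta|J|$. The last integral is at most $C\delta|J|$, by Lemma~\ref{lem:path}(iii). As $p$ has Lipschitz constant $2$, Lemma~\ref{lem:path}(ii) bounds the quadratic variation of the martingale by $2\lambda\cdot2R\lambda\cdot4|J|$. Taking $q=2/\ep$, we conclude that
\begin{equation}\label{eq:linear}
\Big\|\sup_{t\le\sigma}\Big|\int mE^\pi_t\,da\Big|\Big\|_q\le C\delta\big(|\pi|^{1/12}|J|^{1/2}+k|J|\big).
\end{equation}

For dyadic intervals $J\subset[-R,R]$ and $J'=[l,l']\subset[-1,R]$, define
\[
\Gamma(J,J')=\frac{\sup_{t\le\sigma}\big|\int_J\big(\varphi(a,l)-\varphi(a,l')\big)E^\pi_t(a)\,da\big|}{\delta\big(|\pi|^{1/12}|J|^{1/2-\ep}+k|J|^{1-\ep}\big)|J'|^{1-\ep}}.
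\]
By \eqref{eq:linear}, $\E\Gamma(J,J')^q\le C|J|^2|J'|^2$, and this is summable over all such pairs. Thus $\sup_{J,J'}\Gamma(J,J')$ has expectation at most $C$. Up to its endpoints, every subinterval of $[-R,R]$ or $[-1,R]$ is a union of nonoverlapping dyadic intervals, with at most $2R$ of each length. Summing over these intervals, and using the continuity of $\varphi$ in $l$, we obtain the statement with $\Gamma_\pi=C\sup_{J,J'}\Gamma(J,J')$.
\end{proof}

\subsection{Estimates along the local time profiles}\label{subsec:curves}
We now pass from frozen values of $l$ to the curves $L_t$. The point of the next result is that the exponent $3/10$ is larger than the exponent $1/4$ in \eqref{eq:sigma}.

\begin{prop}\label{prop:main}
For every dyadic number $\delta$ one has $\E\,\|\Theta\|_{3/10,\sigma_\delta}\le C\delta$.
\end{prop}
\begin{proof}
In this proof $t\le\sigma$, and $I$ is a subinterval of $[-R,R]$.
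\par\smallskip
\emph{Step 1: decomposition into scales.} For dyadic $h\in[\delta,1]$ put
\[
\ell_h(t,a)=L_t\big(\lfloor a\rfloor_h-\delta\big),
\]
and let $\ell_2\equiv-1$. The shift by $\delta$ will allow us to apply Lemma~\ref{lem:ray}. Define
\[
G_h(t,a)=\varphi\big(a,\ell_h(t,a)\big)-\varphi\big(a,\ell_{2h}(t,a)\big),\qquad S_h(t,I)=\int_IG_h(t,a)D_t(a)\,da.
\]
The functions $\ell_h(t,\cdot)$ and $\ell_{2h}(t,\cdot)$ take values in $[-1,R]$ and are constant in the interior of each dyadic interval of length $h$. By \eqref{eq:holderspace},
\begin{equation}\label{eq:ell}
|\ell_h-\ell_{2h}|\le C_0h^{1/2-\ep},\qquad C_0=K+R+1.
\end{equation}
The sum of the $G_h$ is $\varphi(a,\ell_\delta(t,a))$. Therefore
\begin{equation}\label{eq:decomp}
\Theta_t(I)=\sum_{\delta\le h\le1}S_h(t,I)+\int_IQ_t(a)\,da,
\end{equation}
where
\[
Q_t(a)=\int_{L^Y_t(a)}^{L_t(a)}\big[\varphi(a,l)-\varphi(a,\ell_\delta(t,a))\big]\,dl.
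\]
We have $|Q_t(a)|\le M\big(|L_t(a)-\ell_\delta(t,a)|+|D_t(a)|\big)|D_t(a)|$. By Lemma~\ref{lem:point}, the function $Q^*(a)=\sup_{t\le\sigma}|Q_t(a)|$ satisfies $\|Q^*(a)\|_2\le C\delta$ for each $a$. The Cauchy--Schwarz inequality in $a$ then gives
\begin{equation}\label{eq:Q}
\E\sup_{t,I}\,|I|^{-1/2}\Big|\int_IQ_t(a)\,da\Big|\le\E\Big(\int_{-R}^RQ^*(a)^2\,da\Big)^{1/2}\le C\delta.
\end{equation}
\par\smallskip
\emph{Step 2: a localized bound, with a small loss in $h$.} Let $\Gamma$ be the variable of Proposition~\ref{prop:frozen} for the trivial partition. We apply that proposition on $I\cap J$, for each dyadic interval $J$ of length $h$. By \eqref{eq:ell},
\[
|S_h(t,I)|\le C\Gamma\delta\,h^{1/2-2\ep}\sum_J|I\cap J|^{1/2-\ep}.
\]
The sum is at most $2|I|^{1/2-\ep}$ if $|I|\le h$, and at most $3|I|h^{-1/2-\ep}$ otherwise. In both cases,
\begin{equation}\label{eq:crude}
|S_h(t,I)|\le C\Gamma\delta\,h^{-3\ep}|I|^{2/5}.
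\end{equation}
\par\smallskip
\emph{Step 3: a global bound, with a gain in $h$.} Let $S_h^*=\sup_{t,I}|S_h(t,I)|$. We claim that
\begin{equation}\label{eq:fine}
\E S_h^*\le C\delta\,h^{1/288-3\ep}.
\end{equation}
Put $\eta=h^{1/24}$ and $k=\lceil T/\eta\rceil$. Let $\pi$ be a partition with $r_i\in(i\eta,(i+1)\eta)$ for $1\le i\le k$, to be chosen below. Its mesh is at most $2\eta$. Let $\mathcal I$ be the family of subintervals of $[-R,R]$ with endpoints in $\eta\Z$. It has at most $C\eta^{-2}$ elements.

We first reduce to finitely many times and intervals. Given $t$ and $I$, let $r_j$ be the last point of $\pi$ not exceeding $t$, and let $I'$ be the largest element of $\mathcal I$ contained in $I$, possibly empty. The set $I\setminus I'$ consists of at most two intervals of length at most $2\eta$. Moreover, $G_h(t,a)D_t(a)=G_h(r_j,a)D_{r_j}(a)$ unless $a$ is within distance $3h$ of $U_{r_j,t}$. That neighbourhood consists of at most two intervals of length at most $C\eta^{1/3}$. Hence, by \eqref{eq:crude},
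\begin{equation}\label{eq:A}
|S_h(t,I)-S_h(r_j,I')|\le C\Gamma\delta\,h^{-3\ep}\eta^{2/15}.
\end{equation}

Next, we split $S_h(r_j,I')$ according to \eqref{eq:split}. For the part containing $E^\pi$, we apply Proposition~\ref{prop:frozen} on each of the $2R/h$ dyadic intervals of length $h$, intersected with $I'$. By \eqref{eq:ell} and $k\le C\eta^{-1}$,
\begin{equation}\label{eq:B}
\left|\int_{I'}G_h(r_j,a)E^\pi_{r_j}(a)\,da\right|\le C\Gamma_\pi\delta\,h^{-3\ep}\big(\eta^{1/12}+\eta^{-1}h^{1/2}\big).
\end{equation}

For the other part we use $Z_0=0$ to write
\[
D^\pi_{r_j}(a)=\sum_{1\le i<j}\Big[\big(L_{r_{i+1}}-L_{r_i}\big)(a)-\big(L_{r_{i+1}}-L_{r_i}\big)(a+Z_{r_i})\Big].
\]
Here $|Z_{r_i}|\le\delta$, because $r_i\le\sigma$. Put $\gamma=MC_0h^{1/2-\ep}$. By \eqref{eq:ell}, for $t\le\sigma$ we have $\one_{I'}(a)G_h(t,a)=G(a,L_t)$, where $G(a,\ell)$ is the truncation to $[-\gamma,\gamma]$ of
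\[
\one_{I'}(a)\Big[\varphi\big(a,|\ell(\lfloor a\rfloor_h-\delta)|\big)-\varphi\big(a,|\ell(\lfloor a\rfloor_{2h}-\delta)|\big)\Big].
\]
For $h=1$ the second term in the bracket is omitted. This function $G$ satisfies the assumptions of Lemma~\ref{lem:ray}. Let $H_{I'}$ be the corresponding quantity for the Brownian motion $X$, without any stopping. Then
\begin{equation}\label{eq:C}
\left|\int_{I'}G_h(r_j,a)D^\pi_{r_j}(a)\,da\right|\le\mathcal H_\pi:=\sum_{I''\in\mathcal I}\ \sum_{1\le i<n\le k}H_{I''}(r_i,r_{i+1},r_n).
\end{equation}

We now choose the partition by averaging. Take the points $r_i$ to be independent of each other and of $X$, and uniformly distributed in their intervals. If $n>i+1$, the triple $(r_i,r_{i+1},r_n)$ has a density bounded by $\eta^{-3}$ and supported in $[0,T+2]^3$. If $n=i+1$, the pair $(r_i,r_{i+1})$ has a density bounded by $\eta^{-2}$. By Lemma~\ref{lem:ray}, applied with $u=0$ in the second case, each term of $\mathcal H_\pi$ has mean square at most $C\eta^{-3}\gamma^2\delta^2$. There are at most $C\eta^{-4}$ terms. By Fubini's theorem, there is a deterministic partition $\pi$ such that
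\begin{equation}\label{eq:D}
\E\mathcal H_\pi\le C\delta\,\eta^{-11/2}h^{1/2-\ep}=C\delta\,h^{13/48-\ep}.
\end{equation}
We use this partition in \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}, whose right-hand sides do not depend on $t$ or $I$. Since $\eta^{2/15}\le\eta^{1/12}=h^{1/288}$ and $\eta^{-1}h^{1/2}=h^{11/24}$, the claim \eqref{eq:fine} follows from \eqref{eq:D}.
\par\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:crude},
\[
|S_h(t,I)|\le\big(C\Gamma\delta\,h^{-3\ep}\big)^{3/4}\,|I|^{3/10}\,(S_h^*)^{1/4}.
\]
H\"older's inequality and \eqref{eq:fine} give
\[
\E\sup_{t,I}\,|I|^{-3/10}|S_h(t,I)|\le C\delta\,h^{1/1152-3\ep}.
\]
The exponent is positive, so these bounds are summable over the dyadic numbers $h$. Together with \eqref{eq:decomp} and \eqref{eq:Q}, this proves the proposition.
\end{proof}

\section{Uniqueness and continuous dependence of the solutions}\label{sec:unique}
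\noindent We first deduce uniqueness from Proposition~\ref{prop:main}, and then use it to obtain continuity with respect to the drift function.

\subsection{Pathwise uniqueness and strong existence}

\begin{thm}\label{thm:unique}
Let $\varphi\in\LC_M$. If $X$ and $Y$ solve \eqref{eq:main} up to a stopping time $\rho$, with the same Brownian motion and the same filtration, then almost surely $X_t=Y_t$ for all finite $t\le\rho$.
\end{thm}
\begin{proof}
We may assume that $M\in\N$. Fix $R,K\in\N$ and use the notation of Section~\ref{sec:estimates}. We show that the event $A=\{\|\Theta\|_{1/4,\tau}>0\}$ is null.

On $A$ one has $\|\Theta\|_{1/4,\sigma_\delta}=\delta/(2R)$ for all sufficiently small $\delta$. As $\delta\to0$, the times $\sigma_\delta$ decrease to a time $\sigma_0$, and $\Theta_s=0$ for $s\le\sigma_0$ by continuity. Hence, for $s\le\sigma_\delta$, the measure $\Theta_s$ is concentrated on $U_\delta:=U_{\sigma_0,\sigma_\delta}$. This set consists of at most two intervals, whose total length $|U_\delta|$ tends to zero. For every interval $I\subset[-R,R]$ it follows that
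\[
|\Theta_s(I)|\le2\|\Theta\|_{3/10,\sigma_\delta}\big(|I|\wedge|U_\delta|\big)^{3/10}\le2\|\Theta\|_{3/10,\sigma_\delta}\,|I|^{1/4}|U_\delta|^{1/20}.
\]
Thus, on $A$ and for small $\delta$,
\[
\frac{\|\Theta\|_{3/10,\sigma_\delta}}{\delta}\ge\frac{1}{4R\,|U_\delta|^{1/20}}\longrightarrow\infty\qquad\text{as }\delta\to0.
\]
By Proposition~\ref{prop:main}, the left-hand side has bounded expectation. Fatou's lemma shows that $A$ is null for the measure used in Section~\ref{sec:estimates}, and therefore for the equivalent measure $\Prob$. By \eqref{eq:ZTheta}, $X=Y$ on $[0,\tau]$ almost surely.

Almost surely, \eqref{eq:holdertime} and \eqref{eq:holderspace} hold for all $t\le T$ once $K$ is large enough. So $X=Y$ up to $\rho\wedge\tau_R(X)\wedge\tau_R(Y)$. It remains to let $R\to\infty$.
\end{proof}

\begin{thm}\label{thm:strong}
The following statements hold.
\begin{itemize}[leftmargin=22pt]
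\item[\rm(i)] If $\varphi\in\LC_M$, then \eqref{eq:main} has a unique global solution. It is strong, and it generates the same augmented filtration as $B$.
\item[\rm(ii)] If $\varphi\in\LC_{loc}$, then \eqref{eq:main} has a unique maximal solution, and it is strong.
\end{itemize}
\end{thm}
\begin{proof}
For a continuous path $w$, let
\[
\lambda(t,w)=\limsup_{n\to\infty}\,n\int_0^t\one_{[w_t,\,w_t+1/n]}(w_s)\,ds
\]
if this is finite, and let $\lambda(t,w)=0$ otherwise. If $\varphi\in\LC_M$, then $\varphi(w_t,\lambda(t,w))$ is a bounded predictable functional. Along every drifted Brownian motion it coincides with the drift in \eqref{eq:main}. Girsanov's theorem gives a weak solution, and Theorem~\ref{thm:unique} gives pathwise uniqueness. By the Yamada--Watanabe theorem~\cite{YW}, in the form of \cite[Theorem IX.1.7]{RY}, there is a unique solution driven by $B$, and it is strong. Conversely, \eqref{eq:main} expresses $B$ as an adapted functional of $X$. This proves (i).

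For (ii), let $X^R$ be the global solution for the function $\varphi_R$ of Definition~\ref{def:LC}. Let $W$ be any drifted Brownian motion which solves \eqref{eq:main} up to $\tau_R(W)$. Then $W$ solves the equation for $\varphi_R$ up to that time. By Theorem~\ref{thm:unique}, $W=X^R$ on $[0,\tau_R(W)]$, and so $\tau_R(W)=\tau_R(X^R)$. This proves uniqueness. Taking $W=X^{R'}$ with $R'>R$ shows that the processes $X^R$ are consistent, and together they define a strong maximal solution.
\end{proof}

\subsection{Continuity with respect to $\sigma_D$}
Weak convergence of the drift functions is enough for the solutions to converge in probability, and not only in law. The passage from uniqueness to convergence in probability follows the argument of Gy\"ongy and Krylov~\cite{GK}.

\begin{thm}\label{thm:cont}
Let $\varphi\in\LC_M$, and let $X$ be the solution of \eqref{eq:main}. Let $\varphi_n$ be Borel functions with $|\varphi_n|\le M$ which converge to $\varphi$ in the weak$^*$ topology of $L^\infty(\R\times[0,\infty))$. Let $X^n$ be global solutions for $\varphi_n$, driven by the same $(\F_t)$-Brownian motion $B$. Then, for every $T>0$,
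\[
\sup_{t\le T}|X^n_t-X_t|\xrightarrow{n\to\infty}0\qquad\text{in probability}.
\]
In particular, the solution depends continuously, in this sense, on $\varphi\in(\LC_M,\sigma_D)$.
\end{thm}
\begin{proof}
Let $\mathcal W$ be the Wiener measure on $C([0,T])$. By Girsanov's theorem and the Cauchy--Schwarz inequality, $\Prob(X^n\in A)\le e^{M^2T/2}\,\mathcal W(A)^{1/2}$ for every Borel set $A$. Under $\mathcal W$, the path together with its local time is a random element of the Polish space $C([0,T])\times C_0([0,T]\times\R)$. Hence the laws of $(X^n,L^{X^n})$ are tight.

Every subsequence therefore has a further one along which $(X^n,L^{X^n},X,B)$ converges in law to some $(\widetilde X,\widetilde L,X',B')$. By Skorokhod's theorem we may assume that the convergence is almost sure. Then $\widetilde L$ is the occupation density of $\widetilde X$. The process $B'$ is a Brownian motion for the filtration generated by the four limits, because the independence of its increments from the past is preserved. Also, $X'$ solves \eqref{eq:main} with $B'$, since $(X',B')$ has the law of $(X,B)$.

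By \eqref{eq:occ}, the drift term of $X^n$ at time $t$ is the integral of $\varphi_n$ over the set $\{(a,l)\mid0\le l<L^{X^n}_t(a)\}$. These sets lie in a common bounded set, and their indicators converge in $L^1$. The weak$^*$ convergence of $\varphi_n$ gives
\[
\widetilde X_t-B'_t=\int_\R\Phi\big(a,\widetilde L_t(a)\big)\,da=\int_0^t\varphi\big(\widetilde X_s,\widetilde L_s(\widetilde X_s)\big)\,ds.
\]
By Theorem~\ref{thm:unique}, $\widetilde X=X'$ on $[0,T]$. Thus $\sup_{t\le T}|X^n_t-X_t|$ tends to zero in law, and so in probability.

Finally, suppose that $\varphi_n\to\varphi$ in $(\LC_M,\sigma_D)$. By the common Lipschitz bound and dominated convergence, the integrals of $\varphi_n$ over bounded rectangles converge to those of $\varphi$. This implies weak$^*$ convergence.
\end{proof}

\begin{rmk}
Let $\psi\in\LC_M$ be $1$-periodic in $a$, and put $\varphi_n(a,l)=\psi(na,l)$. By Theorem~\ref{thm:cont}, the solutions converge in probability to the excited Brownian motion with the averaged drift function $\int_0^1\psi(a,l)\,da$, driven by the same noise.
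\end{rmk}

\begin{rmk}\label{rmk:open}
The Lipschitz condition in $l$ is used sharply in \eqref{eq:Q}, where two factors of order $\delta^{1/2}$ produce exactly $\delta$. We do not prove pathwise uniqueness when $\varphi$ is less regular in $l$, for instance for $\varphi(a,l)=\one_{\{l<1\}}$, although uniqueness in law holds for every bounded Borel $\varphi$. Our uniqueness statements concern adapted solutions; we make no claim about path-by-path uniqueness in the sense of~\cite{Da}.
\end{rmk}

\end{document}
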